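\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\h}{\mathfrak h}
\newcommand{\F}{\mathcal F}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\la}{\lambda}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\croot}{\sqrt[c]{\Delta^2-4}}

\begin{document}

\title{Optimal smoothing for the non-linear Fourier transform\\ of the defocusing NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
For every real $s\ge0$, we show that on $H^s$ the non-linear Fourier transform of the periodic
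defocusing NLS equation differs from the linear one by a map which gains $\min(2s,1)$ derivatives,
and that at a generic potential it gains no more. The estimates are tame, with constants
controlled by the $L^2$-norm.
\end{abstract}

\section{Introduction}

On $\T=\R/\Z$, the defocusing non-linear Schr\"odinger (dNLS) equation
\begin{equation}\label{nls}
i\partial_tu=-\partial_x^2u+2|u|^2u
\end{equation}
has a continuous global flow on each Sobolev space $H^s=H^s(\T,\C)$, $s\ge0$, by \cite{Bo}.
Put $\br n=\max(1,|n|)$, let $\h^s$ be the space of complex sequences with
$\|z\|_s^2=\sum_{n\in\Z}\br n^{2s}|z(n)|^2<\infty$, and give $H^s$ the norm $\|u\|_s=\|\hat u\|_s$.
The Hilbert spaces $H^s_c=H^s\times H^s$ and $\h^s_c=\h^s\times\h^s$ contain the real subspaces
\[
H^s_r=\{(u,\bar u):u\in H^s\},\qquad \h^s_r=\{(z,\bar z):z\in\h^s\}.
\]
In the variable $\vp=(\vp_1,\vp_2)=(u,\bar u)$, equation \eqref{nls} is Hamiltonian, with
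$\mathcal H=\int_0^1(\partial_x\vp_1\partial_x\vp_2+\vp_1^2\vp_2^2)\,dx$.
Gr\'ebert and Kappeler \cite{GK} constructed a canonical real analytic diffeomorphism
$\Phi:H^0_r\to\h^0_r$ which turns its flow into a rotation of each coordinate. It is called the
\emph{Birkhoff map}, or \emph{non-linear Fourier transform}. Its differential at zero is the isometry
\[
\F\vp=(-p,-q),\qquad\text{where}\quad
\vp_1=\sum_{j}p_je^{-2\pi ijx},\quad \vp_2=\sum_jq_je^{2\pi ijx}.
\]
Kappeler, Schaad and Topalov \cite{KST} proved that $\Phi-\F:H^N_r\to\h_r^{N+1}$ is real analytic and
bounded (on bounded sets) for integers $N\ge1$. We find the exact gain at every regularity. Set
\[
s^*=s+\min(2s,1).
\]

\begin{theorem}\label{main}
Let $s\ge0$ be real.

(i) The map $\Phi-\F:H^s_r\to\h^{s^*}_r$ is real analytic and bounded. Moreover, for $R>0$ and
$0\le\sigma\le\min(s,1/2)$ there is $C=C(s,\sigma,R)$ such that
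\begin{equation}\label{tame}
\|\Phi(\vp)-\F\vp\|_{s+2\sigma}\le C\|\vp\|_\sigma^2\|\vp\|_s
\qquad\text{for all }\vp\in H^s_r\text{ with }\|\vp\|_0\le R.
\end{equation}

(ii) The set of $\vp\in H^s_r$ such that $\Phi(\vp)-\F\vp\in\h^t_r$ for some $t>s^*$ is meagre in $H^s_r$.
\end{theorem}

In particular, $\Phi-\F$ gains a full derivative on $H^s_r$ if and only if $s\ge1/2$. The range of $s$
is also maximal, see Remark \ref{negative}.

\begin{theorem}\label{inverse}
For every real $s\ge0$, $\Phi$ is a real analytic diffeomorphism of $H^s_r$ onto $\h^s_r$, and
\begin{equation}\label{two}
C^{-1}\|\vp\|_s\le\|\Phi(\vp)\|_s\le C\|\vp\|_s\qquad\text{for }\|\vp\|_0\le R,
\end{equation}
with $C=C(s,R)$. Both parts of Theorem \ref{main} hold for $\Phi^{-1}-\F^{-1}:\h^s_r\to H^{s^*}_r$.
\end{theorem}

\begin{corollary}\label{flow}
Let $0\le\sigma\le\min(s,1/2)$, and let $u$ solve \eqref{nls} with initial value $u_0\in H^s$,
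$\|u_0\|_0\le R$. There are real numbers $\omega_n=\omega_n(u_0)$ such that, for all $t\in\R$ and with
$C=C(s,\sigma,R)$, one has $\|u(t)\|_s\le C\|u_0\|_s$ and
\begin{align}
\Big\|u(t)-\sum_ne^{-i\omega_nt}\hat u_0(-n)e^{-2\pi inx}\Big\|_{s+2\sigma}
&\le C\|u_0\|_\sigma^2\|u_0\|_s,\label{flow1}\\
\big\|u(t)-e^{it(\partial_x^2-4\|u_0\|_0^2)}u_0\big\|_{s+2\sigma}
&\le C(1+|t|)\|u_0\|_\sigma^2\|u_0\|_s.\label{flow2}
\end{align}
\end{corollary}

\medskip\noindent\emph{Method of proof:}
The Birkhoff coordinates are defined through Dirichlet eigenvalues. The boundary condition is not
invariant under translations and phase rotations. As a result the formulas contain corrections
which are linear in $\vp$ and too large for our purpose. We remove them by averaging an exact
identity over both symmetries. This identifies the $n$th Birkhoff coordinate, up to a quadratic
\emph{relative} error, with a Fourier coefficient of the monodromy matrix regarded as a function of its
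base point (Theorem \ref{formula}). In Section 3 that coefficient is estimated by a series with positive
terms. On an $L^2$-ball the argument applies to all but a bounded number of indices, and the
remaining ones are treated directly.

\medskip\noindent\emph{Related work:}
For KdV, one-smoothing of the non-linear part of the Birkhoff map is due to Kuksin and Perelman
\cite{KuPe} near zero and to Kappeler, Schaad and Topalov \cite{KST1} globally. For dNLS, the theorem
of \cite{KST} places $\Phi-\F$ in $\h_r^{\lfloor s\rfloor+1}$ when $s\ge1$ and does not cover $s<1$.
Maspero \cite{Ma} obtained tame one-smoothing estimates for real $s\ge1$ on a small $H^1$-ball, for a
Birkhoff map built by the method of \cite{KuPe}. Molnar proved two-sided estimates for integers
$s\ge1$ which are polynomial in the $H^1$-norm \cite{Mo}, and extended $\Phi$ to weighted
Fourier--Lebesgue spaces \cite{Mo2}. The point of \eqref{two} is that it is linear, holds for all real
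$s\ge0$, and has a constant controlled by the $L^2$-norm. Unlike those of \cite{Mo}, this constant
is not explicit.

Approximations of the type \eqref{flow1} and \eqref{flow2} were proved in \cite{KST3} for integer $s$, with
$s\ge2$ in the second case. For both signs of the non-linearity, dispersive methods give \eqref{flow2} locally
in time with any gain $a<\min(2s,1/2)$ \cite{ET} and, if $s>1/4$, with any gain $a\le1$ such that $a<2s$
\cite{EGT}. So the exponent $\min(2s,1)$ is already visible in \cite{EGT}. In the defocusing case
Corollary \ref{flow} attains it for all $s>0$. For uniform Sobolev bounds below $H^1$ see also \cite{KVZ}.

Three ideas below come from earlier work. The identity \eqref{cos} is a variant of
\cite[Theorem 2.2]{KST}. The series in Section 3 is of the kind used to estimate spectral gaps, see
\cite{DM}. The formula for the frequencies in the proof of Corollary \ref{flow} is derived by the
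method of \cite{KM,Mo2}.

\section{Birkhoff map}

We first state what we use from \cite{GK}, and then prove the new formula. The following theorem
is recalled in \cite[Theorem 2.1]{KST}. For the two trace formulas see \cite{GK2,GK} and \cite[Section 1]{KM}.

\begin{theorem}[\cite{GK}]\label{GK}
$\Phi$ extends to an analytic map $\vp\mapsto(z_1,z_2)$ from an open neighborhood $W\subset H^0_c$ of
$H^0_r$ to $\h^0_c$. With the actions $I_n=z_1(n)z_2(n)$, the following holds.
\begin{itemize}
\item[(B1)] $\Phi$ is canonical.
\item[(B2)] $\Phi:H^N_r\to\h^N_r$ is a real analytic diffeomorphism for each integer $N\ge0$.
\item[(B3)] On $H^1_r$, $\mathcal H$ is a real analytic function of the actions, and
$\int_0^1\vp_1\vp_2=\sum I_n$, $\ i\int_0^1\vp_2\partial_x\vp_1=2\pi\sum nI_n$.
In particular, $\|\Phi(\vp)\|_0=\|\vp\|_0$ on $H^0_r$.
\item[(B4)] $\Phi(0)=0$ and $d_0\Phi=\F$.
\end{itemize}
\end{theorem}

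The construction of $\Phi$ in \cite[Sections 12--16]{GK} runs as follows. Let $M(x,\la)$ solve
\[
\partial_xM=\mathcal AM,\quad M(0,\la)=\mathrm{Id},\qquad
\mathcal A=\begin{pmatrix}-i\la&i\vp_1\\-i\vp_2&i\la\end{pmatrix},\qquad
M(1,\la)=:\begin{pmatrix}m_1&m_2\\m_3&m_4\end{pmatrix},
\]
and set
\[
\Delta=m_1+m_4,\qquad\delta=m_2+m_3,\qquad\chi=(m_4-m_1+m_3-m_2)/2i .
\]
The zeros of $\Delta^2-4$ are the periodic eigenvalues $\la_k^\pm$ and those of $\chi$ are the Dirichlet
eigenvalues $\mu_k$, $k\in\Z$. All three equal $k\pi$ at $\vp=0$, and $\Delta^2(\mu_k)-4=\delta^2(\mu_k)$. Write
$G_k=[\la_k^-,\la_k^+]$, $\gamma_k=\la_k^+-\la_k^-$ and $\tau_k=(\la_k^++\la_k^-)/2$.
On $W$ the sets $G_k\cup\{\mu_k\}$ lie in disjoint discs $U_k$, which can be chosen locally independent of $\vp$.
On $H^0_r$ one has $\la_{k-1}^+<\la_k^-\le\mu_k\le\la_k^+$ and $\Delta(\la_k^\pm)=2(-1)^k$, and a real
$\la$ satisfies $|\Delta(\la)|>2$ exactly when it lies inside some gap $G_k$.

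Let $\vs_k$ be the branch of $\sqrt{(\la_k^+-\la)(\la_k^--\la)}$ on $\C\setminus G_k$ with
$\vs_k\sim-\la$ at infinity. Let $\pi_k=k\pi$ for $k\ne0$ and $\pi_0=1$. Then
$\croot=2i\prod_k\vs_k/\pi_k$ is a square root of $\Delta^2-4$. With $\Gamma_k$ a small counterclockwise
contour around $G_k$ and $\dot\Delta=\partial_\la\Delta$,
\begin{equation}\label{action}
I_k=\frac1\pi\int_{\Gamma_k}\frac{\la\dot\Delta}{\croot}\,d\la,\qquad\text{and on }H^0_r\quad
I_k=\frac2\pi\int_{G_k}\operatorname{arccosh}\frac{|\Delta|}2\,d\la
\end{equation}
(see \cite[Section 2]{Mo} for the second form). There is an analytic function $\xi_n$ on $W$, positive on
$H_r^0$, with $\xi_n^2\gamma_n^2=4I_n$. There are entire functions $\psi_n$, analytic in $\vp$ and determined by
$\Delta$, with
\begin{equation}\label{psi}
\psi_n(\la)=-\frac2{\pi_n}\prod_{k\ne n}\frac{\sigma_k^n-\la}{\pi_k},\qquad
\frac1{2\pi}\int_{\Gamma_k}\frac{\psi_n}{\croot}\,d\la=\begin{cases}1,&k=n,\\0,&k\ne n.\end{cases}
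\end{equation}
On $H^0_r$ one has $\sigma^n_k\in G_k$. Define
\[
\beta_{n,k}=\int_{\la_k^-}^{\mu_k}\frac{\psi_n}{\sqrt{\Delta^2-4}}\,d\la,
\]
where the path lies in $U_k$ and the root equals $\delta(\mu_k)$ at its end point. For $k=n$ this is defined
modulo $2\pi$ when $\gamma_n\neq0$. The sum $\beta_n=\sum_{k\ne n}\beta_{n,k}$ is analytic on $W$.
Locally uniformly on $W$, and uniformly in $n$,
\begin{equation}\label{local}
\sum_{k\ne n}|\sigma^n_k-k\pi|^2\le C,\qquad|\beta_{n,k}|\le\frac C{|n-k|}\quad(k\ne n).
\end{equation}
Finally, when $\gamma_n\ne0$,
\begin{equation}\label{defz}
z_1(n)=\tfrac12\xi_n\gamma_ne^{-i(\beta_{n,n}+\beta_n)},\qquad
z_2(n)=\tfrac12\xi_n\gamma_ne^{i(\beta_{n,n}+\beta_n)}.
\end{equation}

The torus $\mathcal G=(\R/2\pi\Z)\times\T$ acts on potentials by
\[
\vp^g=\big(e^{i\alpha}\vp_1(\cdot+x),\,e^{-i\alpha}\vp_2(\cdot+x)\big),\qquad g=(\alpha,x).
\]
This action preserves $\Delta$, and hence $\tau_n$, $\xi_n$ and $\psi_n$. It multiplies $p_n$ by
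$E_n(g)=e^{i\alpha-2\pi inx}$ and $q_n$ by $E_n(g)^{-1}$. On $H^1_r$ it is generated by the Hamiltonian flows
of the two integrals in (B3). So it multiplies each Birkhoff coordinate by a character which does not
depend on $\vp$, and (B4) identifies that character:
\begin{equation}\label{equiv}
z_1(n)(\vp^g)=E_n(g)\,z_1(n)(\vp),\qquad z_2(n)(\vp^g)=E_n(g)^{-1}z_2(n)(\vp).
\end{equation}
This known symmetry (cf.\ \cite{GK2}) extends to $H^0_r$ by density, and to complex balls around points
of $H^0_r$ by analyticity.

We measure the size of $\vp$ near the frequency $n$ by the $\mathcal G$-invariant seminorms
\[
w_n=|p_n|+|q_n|,\qquad a_n=\sum_j\frac{w_j}{\br{n-j}},\qquad
\ve_n=\sum_k\frac{a_k}{\br{n-k}}+\Big(\sum_k\frac{a_k^2}{\br{n-k}}\Big)^{1/2}.
\]
Clearly $w_n\le a_n\le\ve_n$. In the next two lemmas $\vp\in H^0_c$, $\|\vp\|_0\le R$, and the constants
depend only on $R$.

\begin{lemma}\label{size}
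(i) $\|a\|_{\ell^4}\le C\|\vp\|_0$ and $\ve_n\le Ca_n^{1/10}$.
(ii) $\ve_n\le C\br n^{-\sigma}\|\vp\|_\sigma$ for $0\le\sigma\le1/2$.
\end{lemma}

\begin{proof}
The first bound is Young's inequality. Since $a_k\le2\br{n-k}a_n$, H\"older's inequality gives
$\sum_ka_k/\br{n-k}\le C(La_n+L^{-1/4})$ for all $L\ge1$. Taking $L=\max(1,a_n^{-4/5})$ and using
$a_k\le C$ proves (i).

Write $\ve_n=N_n(a)$. The functional $N_n$ is monotone and subadditive on non-negative sequences,
and $N_n(y)\le C\|y\|_{\ell^6}$. This gives (ii) for $\sigma=0$. For $\sigma=1/2$, use
$\br n^{1/2}\le\br j^{1/2}+\br{k-j}^{1/2}+\br{n-k}^{1/2}$ to get
\[
\br n^{1/2}a_k\le a_k'+a_k''+\br{n-k}^{1/2}a_k,\qquad
a'=(\br\cdot^{1/2}w)*\br\cdot^{-1},\quad a''=w*\br\cdot^{-1/2}.
\]
As $\|w\|_{\ell^{4/3}}\le C\|w\|_{1/2}$, Young's inequality bounds $\|a'\|_{\ell^6}$, $\|a''\|_{\ell^6}$ and
$\|a\|_{\ell^{3/2}}$ by $C\|w\|_{1/2}$. Also $N_n(\br{n-\cdot}^{1/2}a)\le C\|a\|_{\ell^{3/2}}$. This settles
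$\sigma=1/2$. The other values follow from these two, because
$\br n^\sigma w_j\le(1+\br n^{1/2}\br j^{-1/2})\br j^\sigma w_j$.
\end{proof}

Let $D_k$ be the closed disc $|\la-k\pi|\le\pi/2$. On $\partial D_k$ one has
$|\la-j\pi|\ge\frac\pi2\br{j-k}$ for all $j$, and $|\sin\la|$ is bounded above and below.

\begin{lemma}\label{mono}
On $D_k$ one has $|m_2|+|m_3|\le Ca_k$ and $|m_1-e^{-i\la}|+|m_4-e^{i\la}|\le C\ve_k^2$.
Moreover, $m_2,m_3$ are odd and $m_1,m_4$ are even in $\vp$.
\end{lemma}

\begin{proof}
By the maximum principle we may take $\la\in\partial D_k$. The matrix
$Y=\operatorname{diag}(e^{i\la t},e^{-i\la t})M(t,\la)$ solves
\[
Y'=\begin{pmatrix}0&f\\g&0\end{pmatrix}Y,\qquad
f=i\sum_jp_je^{2i(\la-j\pi)t},\quad g=-i\sum_jq_je^{-2i(\la-j\pi)t}.
\]
So the entries of $Y(1)-\mathrm{Id}$ are sums of integrals of alternating products of $f$ and $g$ over the simplices
$0<t_1<\dots<t_\ell<1$, with $\ell$ even on the diagonal and odd off it. The integral of $f$ or $g$ over any
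subinterval of $[0,1]$ is $O(a_k)$. This bounds the terms with $\ell=1$. For $\ell\ge3$, integrating first in
$t_1$ and $t_\ell$ gives the bound $a_k^2C^\ell/(\ell-2)!$. For $\ell=2$, use the primitive
$\tilde g=\frac12\sum_jq_j(\la-j\pi)^{-1}e^{-2i(\la-j\pi)t}$ of $g$:
\[
\int_0^1f(t)\big(\tilde g(t)-\tilde g(0)\big)dt=\frac i2\sum_j\frac{p_jq_j}{\la-j\pi}+O(a_k^2)=O(\ve_k^2).
\]
The term with $f$ and $g$ interchanged is treated in the same way.
\end{proof}

From now on $\vp$ ranges over a $\mathcal G$-invariant set $V$ of one of two kinds:
\begin{itemize}
\item[(R)] $V=\{\vp\in H^0_r:\|\vp\|_0\le R\}$;
\item[(C)] $V$ is the open $r_0$-neighborhood in $H^0_c$ of the orbit of a given $\vp_0\in H^0_r$, where
$\|\vp_0\|_0\le R-1$.
\end{itemize}
Call an index $k$ \emph{regular} for $\vp$ if $a_k<\kappa$, where $\kappa=\kappa(R)>0$ is small. By Lemma
\ref{size}, the number of other indices is bounded on $V$. In case (C) the orbit is compact, so we can take
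$r_0\le1$ so small that $V\subset W$, that $\Phi$ is bounded on $V$, and that \eqref{local} holds uniformly on $V$.
Taking $r_0$ small also in terms of $\kappa$, we can join $0$ to any $\vp\in V$ by a path in $W$ on which
$\|\cdot\|_0\le R$ and $a_k<2\kappa$ for every index $k$ regular for $\vp$. Indeed, go straight to the nearest
point of the orbit, and from there straight to $\vp$. In case (R) use the segment $[0,\vp]$.
Constants $C,c>0$ may now depend on $V$.

Let $k$ be regular. Since $\kappa$ is small, Lemmas \ref{size} and \ref{mono} and Rouch\'e's theorem show that,
all along this path, $\Delta^2-4$ has exactly two zeros in $D_k$ and $\chi$ has exactly one, all within $\pi/8$ of $k\pi$.
By continuity they are $\la_k^\pm$ and $\mu_k$. Moreover,
\begin{equation}\label{loc}
|\la_k^\pm-k\pi|\le C\ve_k,\qquad
\mu_k-k\pi=-\frac1{2\pi i}\int_{\partial D_k}\log\frac{\chi(\la)}{\sin\la}\,d\la .
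\end{equation}

\begin{lemma}\label{unif}
On $V$ one has $\sup_{D_k}|\psi_n|\le C/\br{n-k}$ for all $n,k$, and $|\beta_{n,k}|\le C/|n-k|$ for $k\neq n$.
In case (R), also $|\la_k^\pm-k\pi|\le C$ and $\sup_{G_k}|\psi_n|\le C/\br{n-k}$.
\end{lemma}

\begin{proof}
In case (R) the eigenvalues are ordered, and every index lies between two regular ones at bounded
distance. So $|\la_k^\pm-k\pi|\le C$. By \eqref{loc} and Lemma \ref{size}(i), the sequences $(\la_k^\pm-k\pi)_k$,
and hence $(\sigma_k^n-k\pi)_{k\ne n}$, are bounded in $\ell^{40}$. In case (C) the latter bound follows from \eqref{local}.
In both cases the identity
\[
\psi_n(\la)=-\frac{2\sin\la}{\la-n\pi}\prod_{j\ne n}\Big(1+\frac{\sigma_j^n-j\pi}{j\pi-\la}\Big)
\]
and H\"older's inequality bound $\psi_n$ on $\partial D_k$, and thus on $D_k$. As the discs cover $\R$,
the bound on $G_k$ follows too.

It remains to estimate $\beta_{n,k}$ in case (R). Write $\Delta^2-4=(\la_k^+-\la)(\la-\la_k^-)P_k(\la)$. By the
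product formula, $P_k$ is positive and $\log P_k$ is concave on $(\la_{k-1}^+,\la_{k+1}^-)$. This interval has bounded
length and contains a zero of $\Delta$ on each side of $G_k$. At these two zeros $P_k\ge c$, hence $P_k\ge c$ on $G_k$.
So $\int_{G_k}(\Delta^2-4)^{-1/2}d\la\le C$, and $|\beta_{n,k}|\le C\sup_{G_k}|\psi_n|$.
\end{proof}

\begin{lemma}\label{xi}
If $n$ is regular, then $\xi_n=1+O(\ve_n^2)$, with a constant depending only on $R$.
\end{lemma}

\begin{proof}
The function $\arccos^2y$ is analytic on $\C\setminus(-\infty,-1]$ and has only one zero, a simple one at $y=1$.
By Lemma \ref{mono},
\[
\Theta:=\arccos^2\big((-1)^n\Delta/2\big)=(\la-n\pi)^2+O(\ve_n^2)\quad\text{on }D_n,
\]
and $\Theta=\vs_n^2\eta^2$ with $\eta$ analytic and without zeros. On $\partial D_n$, for a suitable choice of $\eta$
and of its logarithm,
\[
2\log\eta=\log\frac\Theta{(\la-n\pi)^2}-\log\frac{\vs_n^2}{(\la-n\pi)^2}.
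\]
The first term is $O(\ve_n^2)$. The second is analytic outside $D_n$ and vanishes at infinity. Cauchy's formula
therefore gives $\eta=1+O(\ve_n^2)$ on $G_n$. Since $\Delta=2(-1)^n\cos(\vs_n\eta)$, we have
$\dot\Delta/\croot=\pm i\,\partial_\la(\vs_n\eta)$. Integrating by parts in \eqref{action} and shrinking the contour,
\[
I_n=\pm\frac{\gamma_n^2}4\cdot\frac2\pi\int_{-1}^1\sqrt{1-t^2}\,\eta(\tau_n+t\gamma_n/2)\,dt .
\]
Thus $\xi_n^4=1+O(\ve_n^2)$, first when $\gamma_n\ne0$ and then in general by density. This holds along the whole
path from $0$ to $\vp$, and $\xi_n(0)=1$. The claim follows by continuity.
\end{proof}

We now let the base point of the monodromy matrix vary. Evaluating at the potential $\vp(\cdot+x)$, set
\[
b(x)=m_2=\sum_jb_je^{-2\pi ijx},\quad c(x)=m_3=\sum_jc_je^{2\pi ijx},\quad
d(x)=\frac{m_1-m_4}2=\sum_kd_ke^{2\pi ikx}.
\]
The coefficients $b_j,c_j,d_k$ are entire functions of $\la$ and $\vp$. Let $S_n(\la)=\sin\la/(\la-n\pi)$, which is
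bounded above and below in modulus on $D_n$.

\begin{theorem}\label{formula}
For $\vp\in V$ and every regular $n$,
\[
\Big|z_1(n)-\frac{ib_n(\tau_n)}{S_n(\tau_n)}\Big|+\Big|z_2(n)+\frac{ic_n(\tau_n)}{S_n(\tau_n)}\Big|
\le C\ve_n^2\big(|z_1(n)|+|z_2(n)|\big).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: an exact identity.} Let $k$ be regular. Near $G_k$ we have $\croot=\vs_kr_k$, where $r_k$ extends
analytically to $D_k$ and $c\le|r_k|\le C$ there. Put $f=\psi_n/r_k$ if $k\ne n$, and $f=\psi_n/r_n-i$ if $k=n$.
Then $|f|\le C/\br{n-k}$ on $D_k$. From \eqref{psi} and $\int_{\partial D_k}d\la/\vs_k=-2\pi i$ we get
$\int_{\partial D_k}f/\vs_k\,d\la=0$. Hence
\[
\Psi(\la)=\int_{\la_k^-}^\la\frac f{\vs_k}
\]
is single valued on $D_k\setminus G_k$. The quotient $\Psi/\vs_k$ extends analytically to $D_k$. Indeed, if
$\gamma_k\ne0$, both $\Psi$ and $\vs_k$ change sign across $G_k$ and are of the order of a square root at its ends.
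If $\gamma_k=0$, then $f(\tau_k)=0$ and $\Psi$ is analytic with $\Psi(\tau_k)=0$. On $\partial D_k$, $\Psi$ is therefore the
unique primitive of $f/\vs_k$ with $\int_{\partial D_k}\Psi/\vs_k\,d\la=0$. It follows that
$h_{n,k}=\Psi/(\vs_kr_k)$ is analytic on $D_k$, continuous in $\vp$, $\mathcal G$-invariant, and bounded by $C/\br{n-k}$.

By the choice of the root in $\beta_{n,k}$,
\begin{equation}\label{beta}
\beta_{n,k}=(\delta h_{n,k})(\mu_k)\quad(k\ne n\text{ regular}),\qquad
\beta_{n,n}=\vartheta+(\delta h_{n,n})(\mu_n)\quad(\gamma_n\ne0),
\end{equation}
where $\vartheta=\pm i\int_{\la_n^-}^{\mu_n}d\la/\vs_n$. The substitution $\la=\tau_n-\frac12\gamma_n\cos t$ shows that
$\gamma_n\cos\vartheta=2(\tau_n-\mu_n)$. With $B_n=\beta_n+(\delta h_{n,n})(\mu_n)$, formula \eqref{defz} now gives
\begin{equation}\label{cos}
2\xi_n(\tau_n-\mu_n)=z_1(n)e^{iB_n}+z_2(n)e^{-iB_n}.
\end{equation}
By continuity this also holds when $\gamma_n=0$.

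\emph{Step 2: parity.} The orbit of $\vp$ contains $-\vp$. Call a continuous function $y$ on this orbit \emph{almost odd} if
\[
|y(\vp^g)|\le C\ve_n,\qquad|y(\vp^g)+y(-\vp^g)|\le C\ve_n^2\qquad\text{for all }g\in\mathcal G.
\]
Sums and products of almost odd functions are almost odd. So are $e^{y}-1$ and, if $|y|\le1/2$, $\log(1+y)$.

We claim that $B_n$ is almost odd. For regular $k$, Lemma \ref{mono} gives
$|\delta h_{n,k}|\le Ca_k/\br{n-k}$ on $D_k$ and, by \eqref{loc}, $|\mu_k(\vp)-\mu_k(-\vp)|\le Ca_k$.
Since $\delta h_{n,k}$ is odd in $\vp$, the values of $(\delta h_{n,k})(\mu_k)$ at $\vp$ and $-\vp$ add up to
\[
(\delta h_{n,k})\big(\mu_k(\vp),\vp\big)-(\delta h_{n,k})\big(\mu_k(-\vp),\vp\big)=O\big(a_k^2/\br{n-k}\big),
\]
by Cauchy's estimate. For the other $k$ we have $a_k\ge\kappa$, so Lemma \ref{unif} gives
$|\beta_{n,k}|\le C\min(a_k,a_k^2)/\br{n-k}$. The same bounds hold at every $\vp^g$, and summation over $k$ proves the claim.

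By Lemma \ref{mono}, $\chi/\sin\la-1$ is almost odd, uniformly in $\la\in\partial D_n$. By \eqref{loc}, so is $\mu_n-n\pi$.
The function
\[
\Pi(\la)=\frac{\chi(\la)}{(\la-\mu_n)S_n(\la)}=\frac{\chi(\la)}{\sin\la}\Big(1-\frac{\mu_n-n\pi}{\la-n\pi}\Big)^{-1}
\]
is analytic on $D_n$. Hence $\Pi-1$ is almost odd on $\partial D_n$, and by the maximum principle at the
$\mathcal G$-invariant point $\tau_n$. Therefore $y_\pm=\Pi(\tau_n)e^{\pm iB_n}-1$ are almost odd.

\emph{Step 3: averaging.} Apply \eqref{cos} at $\vp^g$, multiply by $\Pi(\tau_n)$, and use \eqref{equiv}:
\begin{equation}\label{avg}
\frac{2\xi_n\chi(\tau_n,\vp^g)}{S_n(\tau_n)}
=E_n(g)z_1(n)\big(1+y_+(\vp^g)\big)+E_n(g)^{-1}z_2(n)\big(1+y_-(\vp^g)\big).
\end{equation}
Here $z_1(n),z_2(n)$ are taken at $\vp$, and $2i\chi(\la,\vp^g)=e^{-i\alpha}c(x)-e^{i\alpha}b(x)-2d(x)$.
Multiply \eqref{avg} by $E_n(g)^{-1}$ and average over $\mathcal G$. The left side becomes
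$i\xi_nb_n(\tau_n)/S_n(\tau_n)$. The character $E_n^{-2}$ has mean zero and is unchanged by $\alpha\mapsto\alpha+\pi$,
which sends $\vp^g$ to $-\vp^g$. So $y_+$ and $E_n^{-2}y_-$ have mean $O(\ve_n^2)$, and the right side becomes
$z_1(n)+O(\ve_n^2)(|z_1(n)|+|z_2(n)|)$. Lemma \ref{xi} now gives the estimate for $z_1(n)$.
Multiplying by $E_n(g)$ instead gives the one for $z_2(n)$.
\end{proof}

\section{Proofs of the main results}

The monodromy matrix at the base point $x$ is $M(x)M(1)M(x)^{-1}$, so its $x$-derivative is its commutator with
$\mathcal A$. This reads
\[
b'=-2i\la b-2i\vp_1d,\qquad c'=2i\la c-2i\vp_2d,\qquad d'=i\vp_1c+i\vp_2b.
\]
In particular $d\in H^1$, and the Fourier coefficients satisfy
\begin{equation}\label{system}
\begin{gathered}
(\la-j\pi)b_j=-\sum_kp_{j+k}d_k,\qquad(\la-j\pi)c_j=\sum_kq_{j-k}d_k,\\
2\pi k\,d_k=\sum_j(p_{j-k}c_j+q_{j+k}b_j).
\end{gathered}
\end{equation}
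To majorize this system near a fixed index $n$, define operators on sequences by
\[
(H_hy)_j=\sum_kh_{n+j+k}y_k,\qquad(Ky)_j=\frac{(H_wy)_j}{\br j},\qquad(Py)_j=y_j+y_{-j},\qquad T=PK^2P.
\]
With $\mathbf 1_0$ the indicator of $\{0\}$, put
\[
Q_\ell(n)=(KPT^\ell\mathbf 1_0)_0,\qquad\rho_n^2=\sum_j\frac{w_j^2}{\br{n-j}^{1/2}},\qquad
\mathcal M_n^2=\sum_j\frac{\br j^{2s}w_j^2}{\br{n-j}^{3/2}}.
\]
The Cauchy--Schwarz inequality and summation in $n$ give
\begin{equation}\label{rho}
\rho_n^2\le C\ve_n,\qquad\br n^sw_n\le\mathcal M_n,\qquad\|\mathcal M\|_{\ell^2}\le C\|\vp\|_s .
\end{equation}
Let $X=\h^{3/4}$. Since $\br\cdot^{-\theta}*\br\cdot^{-3/2}\le C\br\cdot^{-\theta}$ for $\theta=1/2$ and $\theta=3/2$,
estimating by Hilbert--Schmidt norms gives, with an absolute constant $C_0$,
\begin{equation}\label{HS}
\|Ky\|_X\le C_0\rho_n\|y\|_X,\qquad
\Big|\sum_j\tilde y_j(H_hy)_j\Big|\le C_0\Big(\sum_j\frac{h_j^2}{\br{n-j}^{3/2}}\Big)^{1/2}\|y\|_X\|\tilde y\|_X .
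\end{equation}

\begin{theorem}\label{pointwise}
There is $\kappa_1\in(0,\kappa]$ such that, for $\vp\in V$ and all $n$ with $a_n<\kappa_1$,
\[
Z_n:=|z_1(n)+p_n|+|z_2(n)+q_n|\le C\Big(\ve_n^2w_n+\sum_{\ell\ge1}Q_\ell(n)\Big).
\]
\end{theorem}

\begin{proof}
Let $\la\in\partial D_n$, and let $|d|=(|d_k|)_k\in X$ and $y_j=|b_{n+j}|+|c_{n+j}|$. By \eqref{system}, $y\le KP|d|$ and
$|d_k|\le(PKy)_k$ for $k\ne0$. Thus $|d|\le|d_0|\mathbf 1_0+T|d|$. For small $\kappa_1$, the norm of $T$ on $X$ is at most
$1/2$, by \eqref{rho}, \eqref{HS} and Lemma \ref{size}. Iteration gives
$|d_k|\le|d_0|\sum_{\ell\ge1}(T^\ell\mathbf 1_0)_k$ for $k\ne0$. By Lemma \ref{mono}, $d_0=-i\sin\la+O(\ve_n^2)$.
The first two equations of \eqref{system} with $j=n$ now yield
\[
|b_n-ip_nS_n|+|c_n+iq_nS_n|\le C\Big(\ve_n^2w_n+\sum_{\ell\ge1}Q_\ell(n)\Big)
\]
on $\partial D_n$, and hence at $\tau_n$. Insert this in Theorem \ref{formula} and use $|z_1(n)|+|z_2(n)|\le w_n+Z_n$.
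The resulting term $C\ve_n^2Z_n$ is absorbed if $\kappa_1$ is small enough.
\end{proof}

\begin{lemma}\label{higher}
For $s\ge0$ and $\ell\ge1$ one has $\br n^sQ_\ell(n)\le(2\ell+1)^{s+1}(C_1\rho_n)^{2\ell}\mathcal M_n$, with an absolute constant $C_1$.
\end{lemma}

\begin{proof}
Expanding each $P$ writes $Q_\ell(n)$ as a sum of $2^{2\ell+1}$ expressions
\[
\sum_{j_1,\dots,j_{2\ell}}\frac{w_{f_0}w_{f_1}\cdots w_{f_{2\ell}}}{\br{j_1}\cdots\br{j_{2\ell}}},\qquad
f_0=n\pm j_1,\quad f_{2i-1}=n+j_{2i-1}+j_{2i},\quad f_{2i}=n+j_{2i}\pm j_{2i+1},
\]
where $j_{2\ell+1}=0$. We have $|n|\le|f_0|+|j_1|$ and $|j_{2i-1}|\le|f_{2i-1}|+|f_{2i}|+|j_{2i+1}|$. Hence
$|n|\le\sum|f_i|$, and $\br n\le(2\ell+1)\br{f_i}$ for some $i$. So it suffices to bound the $2\ell+1$ sums in which one
factor $w$ is replaced by $h=\br\cdot^sw$. As $H_w$ is symmetric, each of them has the form $\sum_j\tilde y_j(H_hy)_j$, where
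$y$ and $\tilde y$ arise from $\mathbf 1_0$ by reflections and a total of $2\ell$ applications of $K$. Now apply \eqref{HS}.
\end{proof}

For $\ell\ge2$ this bound is enough, since $\rho_n^4\le C\ve_n^2$. The cubic term needs a sharper one.

\begin{lemma}\label{cubic}
For $s\ge0$ and $0\le\sigma\le1/2$ one has $\|Q_1\|_{s+2\sigma}\le C_s\|\vp\|_\sigma^2\|\vp\|_s$.
\end{lemma}

\begin{proof}
$Q_1(n)$ is a linear combination of the two sums $\Lambda_n(w,w,w)$, where
\[
\Lambda_n(x,y,z)=\sum_{j,k}\frac{x_{n+j}\,y_{n+k}\,z_{n+k\pm j}}{\br j\br k}.
\]
The map $(n,j,k)\mapsto(n+j,n+k,n+k\pm j)$ is injective. So the Cauchy--Schwarz inequality gives
$\|\Lambda(x,y,z)\|_0\le C\|x\|_0\|y\|_0\|z\|_0$.
Let $f$ be the largest of the three indices in modulus, and let $f',f''$ be the others. Then $\br n\le3\br f$ and
$\br n\le\br{f'}^{1/2}\br{f''}^{1/2}+\br j+\br k$. Since $Y^{2\sigma}\le1+Y$ for $Y\ge0$,
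\[
\br n^{s+2\sigma}\le3^s\br f^s\br{f'}^\sigma\br{f''}^\sigma\Big(2+\frac{\br j+\br k}{\br{f'}^{1/2}\br{f''}^{1/2}}\Big).
\]
The contribution of the constant $2$ is covered by the bound just proved. What remains are sums
\[
\sum_j\frac{x_{n+j}}{\br j}\sum_ky_{n+k}z_{n+k\pm j}\qquad\text{and}\qquad
\sum_k\frac{y_{n+k}}{\br k}\sum_jx_{n+j}z_{n+k\pm j},
\]
in which one of $x,y,z$ is $h=\br\cdot^sw$ and the other two are $v=\br\cdot^{\sigma-1/2}w$. Note that
$\|v\|_{\ell^{4/3}}\le C\|\vp\|_\sigma$. As a function of the outer variable, each inner sum is a convolution of
two sequences, up to shifts and reflections.

If $h$ is the outer factor, the inner sum has $\ell^2$-norm at most $\|v\|_{\ell^{4/3}}^2$. The whole sum is then at most
$\|v\|_{\ell^{4/3}}^2(\sum_jh_{n+j}^2\br j^{-2})^{1/2}$, whose $\ell^2$-norm in $n$ is at most $C\|v\|_{\ell^{4/3}}^2\|h\|_0$.
If $v$ is the outer factor, the inner sum is at most $\|h\|_0\|v\|_0$, and
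$\|v*\br\cdot^{-1}\|_0\le C\|v\|_{\ell^{4/3}}$ by Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We prove \eqref{tame} on $V\cap H^s_c$ for both kinds of $V$. Constants may now depend on $s$ and $\sigma$ too.
Decrease $\kappa_1$ so that $a_n<\kappa_1$ implies $C_1\rho_n\le1/2$. For such $n$, Theorem \ref{pointwise},
Lemma \ref{higher} and \eqref{rho} give
\begin{equation}\label{good}
\br n^sZ_n\le C\big(\ve_n^2\mathcal M_n+\br n^sQ_1(n)\big),\qquad\br n^sZ_n\le C\ve_n\mathcal M_n .
\end{equation}
By the first inequality and Lemmas \ref{size}(ii) and \ref{cubic}, these indices satisfy \eqref{tame}.

The number of indices with $a_n\ge\kappa_1$ is bounded on $V$, and $Z_n\le C$. For such an index,
\[
\kappa_1\le a_n\le C\Big(\sum_{|j|\ge|n|/2}w_j^2\Big)^{1/2}+C\br n^{-1/2}\|\vp\|_0 .
\]
Either the first term is at least $\kappa_1/2$, or else $\br n\le C$ and $\|\vp\|_0\ge c$. In both cases
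$\br n^s\le C\|\vp\|_s$ and $\br n^\sigma\le C\|\vp\|_\sigma$. Hence
$\br n^{s+2\sigma}Z_n\le C\|\vp\|_\sigma^2\|\vp\|_s$, which completes the proof of \eqref{tame}.

Take $\sigma=\min(s,1/2)$. Case (R) gives boundedness. In case (C), the map $\Phi-\F$ from the open set $V\cap H^s_c$ to
$\h_c^{s^*}$ is locally bounded and has analytic components. It is therefore analytic \cite[Theorem A.5]{GK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\vp\in H^0_r$ be a trigonometric polynomial with $w_n=0$. We compute the cubic term of $z_1(n)(t\vp)$ at $t=0$.
To lowest order $d=-i\sin\la$. Substituting this successively into \eqref{system} gives, at the potential $t\vp$,
\[
\frac{ib_n}{S_n}=-\frac{t^3}2\sum_{k\ne0}\sum_j\frac{p_{n+k}\,p_j\,q_{j+k}}{(\la-j\pi)(\la-(j+k)\pi)}+O(t^5)
\]
uniformly on $D_n$, and likewise $c_n=O(t^3)$. Apply Theorem \ref{formula}, use $\tau_n\to n\pi$, and symmetrize
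in $m=n+k$ and $j$. This yields
\begin{equation}\label{third}
z_1(n)(t\vp)=-\frac{t^3}{4\pi^2}\sum_{m,j\ne n}\frac{p_m\,p_j\,q_{m+j-n}}{(n-m)(n-j)}+o(t^3).
\end{equation}
For $n\ge4$ define $\vp^{(n)}$ by $q=p$, with the following non-zero coefficients:
\[
p_{n+1}=p_{n+2}=n^{-s}\quad\text{if }s\le1/2,\qquad p_0=p_1=1,\ \ p_{n-1}=n^{-s}\quad\text{if }s>1/2 .
\]
These potentials are bounded in $H^s_r$. The sum in \eqref{third} equals $n^{-3s}$ in the first case and
$2n^{-s}/(n-1)$ in the second. In both cases it is at least $n^{-s^*}$.

For $t>s^*$ and $L>0$, the set $\{\vp\in H^s_r:\|\Phi(\vp)-\F\vp\|_t\le L\}$ is closed. It suffices to show that it has
empty interior. Suppose it contains a ball around $\vp_*$, and put $f_n=z_1(n)+p_n$. By part (i) and compactness,
$|f_n|\le C\br n^{-s^*}$ on a complex $H^s$-neighborhood of the segment $[0,\vp_*]$. Let $h\in H^s_r$ with
$\|h\|_s\le\eta$, where $\eta>0$ is small. The function $\zeta\mapsto f_n(\zeta\vp_*+h)$ is analytic and
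$O(\br n^{-s^*})$ on a fixed complex neighborhood of $[0,1]$. It is $O(\br n^{-t})$ on a fixed real interval around $1$.
By the two-constants theorem, $|f_n(h)|\le C\br n^{-t'}$ with $C$ and $t'>s^*$ independent of $n$ and $h$.

Apply the same theorem to $\zeta\mapsto f_n(\zeta h)$ on the disc $|\zeta|<2$, with the interval $[-1,1]$.
It gives $|f_n(\zeta h)|\le C\br n^{-t''}$ for $|\zeta|=1$, with $t''>s^*$. By Cauchy's estimate, the cubic Taylor coefficient
of $f_n(\zeta h)$ is $O(\br n^{-t''})$. Taking for $h$ a fixed small multiple of $\vp^{(n)}$ contradicts \eqref{third}
for large $n$.
\end{proof}

\begin{remark}\label{negative}
For $s<0$ the first family of potentials is still bounded in $H^s_r$, while the cubic term of $\Phi$ has $\h^s_c$-norm
at least $cn^{-2s}\to\infty$. So $\Phi$ has no $C^3$ extension from a neighborhood of zero in $H^s_r$ to $\h^s_r$.
\end{remark}

For the lower bound in \eqref{two}, we need to know that the actions detect any concentration of $\hat\vp$.

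\begin{lemma}\label{detect}
Given $R,\kappa'>0$, there are $L,c>0$ with the following property. If $\vp\in H^0_r$, $\|\vp\|_0\le R$ and $a_n\ge\kappa'$,
then $I_k\ge c$ for some $k$ with $|k-n|\le L$.
\end{lemma}

\begin{proof}
Otherwise there are such potentials $\vp^m$ and indices $n_m$ with $I_k(\vp^m)<1/m$ for $|k-n_m|\le m$. Put
$\tilde\vp^m=(e^{2\pi in_mx}\vp_1^m,e^{-2\pi in_mx}\vp_2^m)$. Then $a_0(\tilde\vp^m)\ge\kappa'$, and the equation for $Y$
in Lemma \ref{mono} shows that
\[
\Delta(\la,\tilde\vp^m)=(-1)^{n_m}\Delta(\la+n_m\pi,\vp^m).
\]
Along a subsequence, $\tilde\vp^m$ converges weakly to some $\tilde\vp\in H^0_r$. Since $\br\cdot^{-1}\in\ell^2$, we have
$a_0(\tilde\vp)\ge\kappa'$, so $\tilde\vp\ne0$. By (B3) and \eqref{action}, $|\Delta(\cdot,\tilde\vp)|>2$ on some compact real
interval $J$ of positive length. Weak convergence of potentials implies locally uniform convergence of $\Delta$
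\cite[Chapter I]{GK}. So $|\Delta(\cdot,\vp^m)|\ge2+c'$ on $J+n_m\pi$ for some $c'>0$ and all large $m$. This interval
then lies in a gap $G_k$ of $\vp^m$, and $|k-n_m|$ is bounded by Lemma \ref{unif}. By \eqref{action}, $I_k(\vp^m)$ is
bounded below, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
The upper bound in \eqref{two} is \eqref{tame} with $\sigma=0$. Let $\vp\in H^s_r$, $\|\vp\|_0\le R$ and $z=\Phi(\vp)$.
By the second inequality in \eqref{good}, \eqref{rho} and Lemma \ref{size}(i), there is $\kappa'=\kappa'(s,R)>0$ such that
\[
\sum_{a_n<\kappa'}\br n^{2s}Z_n^2\le\tfrac14\|\vp\|_s^2 .
\]
The other indices are bounded in number. For each of them $Z_n\le C$, and $\br n^s\le C\|z\|_s$ by Lemma \ref{detect}.
Hence $\|\vp\|_s\le\|z\|_s+\frac12\|\vp\|_s+C\|z\|_s$, which proves \eqref{two}.

Given $z\in\h^s_r$, let $z^N$ be its truncation to $|n|\le N$. By (B2), the potentials $\Phi^{-1}(z^N)$ are smooth and
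converge to $\Phi^{-1}(z)$ in $H^0_r$. By \eqref{two} they are bounded in $H^s_r$. So $\Phi:H^s_r\to\h^s_r$ is a bijection.
For $s>0$ we have $s^*>s$, so its differential at any point is $\F$ plus a compact operator. The differential is injective
by (B2), and therefore invertible. By the inverse function theorem, $\Phi^{-1}$ is real analytic. The remaining claims
follow from \eqref{two}, Theorem \ref{main} and the identity
$\Phi^{-1}-\F^{-1}=-\F^{-1}\circ(\Phi-\F)\circ\Phi^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flow}]
Let $\vp(t)=(u(t),\bar u(t))$ and $\mathcal H_1=\|u_0\|_0^2$. We first find real numbers $\omega_n$ with
\begin{equation}\label{freq}
z_1(n)(\vp(t))=e^{-i\omega_nt}z_1(n)(\vp(0)),\qquad
|\omega_n-4\pi^2n^2-4\mathcal H_1|\le C\sum_k\frac{I_k}{\br{n-k}}.
\end{equation}
If $I_n=0$, take $\omega_n=4\pi^2n^2+4\mathcal H_1$. Let $I_n>0$, and suppose first that only finitely many actions are non-zero.
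Then the first relation holds with $\omega_n=\partial_{I_n}\mathcal H$. We use the following facts about
$F(\la)=\int_{\la_0^-}^\la\dot\Delta/\croot$ from \cite[Section 3]{KM}. It is analytic off the open gaps, and its variation
with $\vp$ is $\partial F=\partial\Delta/\croot$. On $G_k$ it has the boundary values $F(\la\pm i0)=-ik\pi\pm\nu(\la)$, where
$\nu=\operatorname{arccosh}(|\Delta|/2)$. At infinity,
\[
F=-i\la+i\sum_{m\ge1}\mathcal H_m(2\la)^{-m},\qquad\text{with }\mathcal H_3=\mathcal H.
\]
Thus $\mathcal H-2\mathcal H_1^2=\frac4{3\pi}\oint F^3d\la$ over a large circle. By \cite[Section 18]{GK},
$\partial_{I_n}\Delta=-\psi_n/2$, and so
\[
\omega_n-4\mathcal H_1=-\frac2\pi\oint\frac{F^2\psi_n}{\croot}\,d\la .
\]
Shrink the contour to the open gaps. The root changes sign across $G_k$, so only the part $\nu^2-k^2\pi^2$ of $F^2$ contributes.
By \eqref{psi}, the terms $-k^2\pi^2$ give $4\pi^2n^2$ in total. Since $|\Delta^2-4|^{1/2}=2\sinh\nu\ge2\nu$ on the gaps,
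\eqref{action} bounds the rest by $\sum_kI_k\sup_{G_k}|\psi_n|$. Lemma \ref{unif} now gives \eqref{freq}.
For general data, truncate $\Phi(\vp(0))$ as in the previous proof, take a limit point of the corresponding $\omega_n$,
and use the continuity of the flow on $H^0$.

The norms of $\Phi(\vp(t))$ are thus conserved. By Theorem \ref{inverse}, $\|u(t)\|_s\le C\|u_0\|_s$ and
$\|u(t)\|_\sigma\le C\|u_0\|_\sigma$. Applying \eqref{tame} at the times $0$ and $t$ gives \eqref{flow1}.
Finally, $\br n^{2\sigma}\le2\br k^{2\sigma}\br{n-k}$, so the sum in \eqref{freq} is at most
$C\br n^{-2\sigma}\|u_0\|_\sigma^2$. Together with $|e^{-i\omega t}-e^{-i\omega't}|\le|t||\omega-\omega'|$, this gives \eqref{flow2}.
\end{proof}

\end{document}
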